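\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LG}{\mathrm{L}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf A four-variable counterexample to Lewy's problem\\
on harmonic gradients, and its status in\\
every dimension and signature}
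\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a harmonic quartic with integer coefficients in four variables
whose gradient is a homeomorphism of $\R^4$ and whose Hessian determinant
vanishes on a hyperplane. Hence Lewy's 1968 theorem, that an injective
harmonic gradient in three variables is a local diffeomorphism, extends
to no higher dimension. The example comes from the Schur descent that
Meng and Yang used against the Hessian conjecture. With a theorem of
Gleason and Wolff it also decides the problem for each signature $(p,q)$
of the Hessian: Lewy's conclusion holds exactly when $\min(p,q)=1$. In
every other signature the determinant can have an isolated zero of any
even order. The failure persists for every smooth elliptic equation
$\sum a^{ij}(X,u,\nabla u)u_{ij}=0$ in at least four variables, including
the minimal surface equation. Finally, we show that every polynomial
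gradient map becomes a harmonic gradient map after adding variables and
composing with polynomial automorphisms. In particular, up to sign and
extra variables, every nonzero nonnegative polynomial is the Jacobian of
a harmonic gradient homeomorphism.
\end{abstract}

\section{Introduction}

Functions and polynomials are real unless stated otherwise, and a domain
is a connected open subset of $\R^n$, $n\ge2$. A \emph{harmonic gradient}
is a map $\nabla u$ with $\Delta u=0$. Its Jacobian matrix is the Hessian
$\Hess u$.

\begin{problem}[$\LG_n$, after Lewy \cite{Lewy1968}]
Decide the following statement. If $u$ is harmonic on a domain in $\R^n$
and $\nabla u$ is injective, then $\det\Hess u$ has no zero.
\end{problem}

\noindent For $n=2$ the statement is the familiar fact that an injective
holomorphic function, here $u_{x_1}-iu_{x_2}$, has nonvanishing
derivative.

Lewy proved in 1936 that every injective harmonic map between plane
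domains has nonvanishing Jacobian \cite{Lewy1936}, and in 1968 that
$\LG_3$ is true \cite{Lewy1968}. In three variables the gradient
hypothesis cannot be dropped: Wood's map \cite{Wood1991}
\begin{equation}\label{eq:wood}
W(t,r,x)=\bigl(t^3-3tx^2+rx,\;r-3tx,\;x\bigr)
\end{equation}
is a harmonic homeomorphism of $\R^3$ with Jacobian $3t^2$. Gleason and
Wolff \cite{GW1991} carried Lewy's gradient theorem to all dimensions
under the extra hypothesis that the Hessian has at most one negative
eigenvalue. These results underlie the bi-Lipschitz theorem of Astala and
Manojlovi\'c for quasiconformal harmonic gradients of the three-ball
\cite{AM}.

Several extensions appeared in 2026. In dimension three, Li, Liu and Ma
\cite{LLM2026} treated $p$-harmonic functions without critical points,
Liu and Shi \cite{LS2026} elliptic equations with gradient-dependent
coefficients, and Kalaj and Zhu \cite{KZ2026} harmonic quasiregular maps.
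Zhong and Wang \cite{ZW2026} proved a Lewy theorem for pluriharmonic maps
in every even dimension. We know of no earlier proof or disproof of
$\LG_n$ for any $n\ge4$. It is easy to make the Hessian determinant of a
harmonic function on $\R^4$ vanish without changing sign, as
$\Re(z_1^3+z_2^2)$ does. But the real part of a holomorphic function
never refutes $\LG_n$, because injective holomorphic maps between domains
of $\C^k$ have nonvanishing Jacobian.

This note does three things. It refutes $\LG_4$ by an explicit quartic
(Section~\ref{sec:psi}), which decides the problem in every dimension and
signature (Theorem~\ref{thm:status}). It then shows that the zero of the
determinant can be isolated, and that the failure extends to quasilinear
elliptic equations (Section~\ref{sec:isolated}). Lastly, it shows that
once variables may be added, harmonicity places no restriction at all on
the singularities of a polynomial gradient map
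(Appendix~\ref{app:bridge}).

The method is taken from the counterexample of Meng and Yang
\cite{MY2026} to the Hessian conjecture in five variables. They start
from a potential $sA+B$ that is affine in a pivot variable $s$, add a
quadratic in $s$, and eliminate $s$ by a partial Legendre transform:
\begin{equation}\label{eq:MY}
sA+B-\frac{(s-\mu)^2}{2\lambda}
\quad\longmapsto\quad
B+\frac\lambda2A^2+\mu A .
\end{equation}
They call this \emph{Schur descent}. A vanishing minor, inherited from
the doubling construction of \cite{Meng2006}, makes their Hessian
determinant insensitive to the added quadratic. Our observation is that
\eqref{eq:MY} circumvents the minimum principle. If $A$ and $B$ are
harmonic, the left side has constant Laplacian, whereas the right side
has Laplacian $\lambda|\nabla A|^2$. A second derivative of the right
side can therefore touch zero from above. A vanishing minor then lets us
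cancel the constant on the left without changing the determinant.

\section{Injective gradients and the two bridges}

Let $p+q=n$. We say that $u$ has \emph{signature} $(p,q)$ if
$\det\Hess u\not\equiv0$ and, wherever it is invertible, $\Hess u$ has
$p$ positive and $q$ negative eigenvalues. For harmonic $u$ this forces
$p,q\ge1$. We write $\LG_{p,q}$ for the statement $\LG_n$ restricted to
functions of signature $(p,q)$. By invariance of domain, a continuous
bijection of $\R^n$ is a homeomorphism; we use this without comment.

The first bridge doubles a set of parameters.

\begin{proposition}[Doubling]\label{prop:double}
Let $v(x,\xi)$ be a polynomial on $\R^k\times\R^m$, and put
$u(x,y,\xi)=\langle x,y\rangle+v(x,\xi)$ with $y\in\R^k$. At each point
$\Hess u$ is congruent to the direct sum of $\Hess_\xi v$ and a form of
signature $(k,k)$, and
\[
\det\Hess u=(-1)^k\det\Hess_\xi v .
\]
The map $\nabla u$ is bijective if and only if $\nabla_\xi v(x,\cdot)$ is
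bijective for every $x$.
\end{proposition}

\begin{proof}
On a vector $(X,Y,\Xi)$ the Hessian form takes the value
\[
2\bigl\langle X,\;Y+\tfrac12v_{xx}X+v_{x\xi}\Xi\bigr\rangle
+\langle v_{\xi\xi}\Xi,\Xi\rangle .
\]
Replacing $Y$ by $Y+\frac12v_{xx}X+v_{x\xi}\Xi$ is a substitution of
determinant one, which gives the first two claims. For the last,
$\nabla u$ is the polynomial automorphism
$(x,y,\xi)\mapsto(x,\,y+\nabla_xv,\,\xi)$ followed by the map
\begin{equation}\label{eq:factor}
(x,y,\xi)\longmapsto\bigl(y,\;x,\;\nabla_\xi v(x,\xi)\bigr),
\end{equation}
and \eqref{eq:factor} is bijective exactly under the stated condition.
\end{proof}

Thus a polynomial in $x$ alone can be added to $u$ without affecting the
determinant, the signature or the bijectivity of the gradient. It does
affect the Laplacian.

The second bridge is Schur descent in local form, with all variables but
one used as pivots. Write points as $(t,\xi)\in\R\times\R^{n-1}$, and for
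a smooth function $u$ put
\begin{equation}\label{eq:sigma}
M=\Hess_\xi u,\qquad g=\nabla_\xi u_t,\qquad
\sigma=u_{tt}-g^TM^{-1}g,
\end{equation}
the last being defined where $M$ is invertible.

\begin{proposition}[Descent]\label{prop:descent}
Suppose $M$ is invertible at a point $X_0$. Near $X_0$, the matrix
$\Hess u$ is congruent to $(\sigma)\oplus M$ and has determinant
$\sigma\det M$. If $\sigma>0$ on a punctured neighborhood of $X_0$, then
$\nabla u$ is injective on a neighborhood of $X_0$.
\end{proposition}

\begin{proof}
The first statement is block elimination. By the inverse function
theorem, $\kappa(t,\xi)=(t,\nabla_\xi u)$ maps an arbitrarily small
neighborhood of $X_0$ diffeomorphically onto a product $I\times V$, with
$I$ an interval. Write $\kappa^{-1}(t,\eta)=(t,\xi(t,\eta))$ and form the
partial Legendre transform
\[
\psi(t,\eta)=u\bigl(t,\xi(t,\eta)\bigr)-\langle\eta,\xi(t,\eta)\rangle .
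\]
Then $\psi_t=u_t\circ\kappa^{-1}$, so
$\nabla u\circ\kappa^{-1}=(\psi_t,\eta)$. Differentiating
$\nabla_\xi u=\eta$ in $t$ gives $\xi_t=-M^{-1}g$, and hence
$\psi_{tt}=\sigma\circ\kappa^{-1}$. For fixed $\eta$ this is positive at
all points of $I$ but at most one. So $\psi_t(\cdot,\eta)$ is strictly
increasing, and $(\psi_t,\eta)$ is injective on $I\times V$.
\end{proof}

\section{Two lemmas on dimension and degree}

Adding $\pm\frac12w^2$ in a new variable $w$ destroys harmonicity. A
doubled variable repairs this.

\begin{lemma}\label{lem:stab}
Let $u=xy+v(x,\xi)$, with $x,y\in\R$, be a harmonic polynomial of
signature $(p,q)$ with bijective gradient. Then
$u_\pm=u\pm\frac12(w^2-x^2)$ are harmonic polynomials of the same form in
one more variable, with bijective gradients and
$\det\Hess u_\pm=\pm\det\Hess u$. Their signatures are $(p+1,q)$ and
$(p,q+1)$ respectively.
\end{lemma}

\begin{proof}
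The added term is harmonic. In the variables $(\xi,w)$ the gradient of
$u_\pm-xy$ is $(\nabla_\xi v,\pm w)$ and its Hessian is
$\Hess_\xi v\oplus(\pm1)$. Apply Proposition~\ref{prop:double} to $u$ and
to $u_\pm$.
\end{proof}

The next lemma is the standard midpoint argument for quadratic maps (see
\cite{BCW1982}).

\begin{lemma}\label{lem:cubic}
If $u$ is a polynomial of degree at most $3$ and $\nabla u$ is injective
on a domain, then $\det\Hess u$ has no zero there.
\end{lemma}

\begin{proof}
As $\nabla u$ has degree at most $2$, we have
$\nabla u(X+V)-\nabla u(X-V)=2\Hess u(X)V$. A short nonzero vector $V$ in
the kernel of $\Hess u(X)$ would contradict injectivity.
\end{proof}

\section{The status theorem}

The positive statements below are not new. They rest on Lewy's theorem
$\LG_3$ \cite{Lewy1968} and on the following theorem of Gleason and Wolff
(\cite[Theorem~1]{GW1991}; see also \cite[Theorem~2.1]{LLM2026}).
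\begin{quote}
\emph{Let $u$ be harmonic on a domain in $\R^n$, $n\ge3$, and suppose
$\Hess u$ has at most one negative eigenvalue at each point. If
$\det\Hess u$ vanishes at one point, it vanishes identically.}
\end{quote}
Neither result is used in our constructions.

\begin{theorem}\label{thm:status}
Let $p,q\ge1$ and $n=p+q$.
\begin{enumerate}
\item[\(\mathrm{(i)}\)] If $\min(p,q)=1$, then $\LG_{p,q}$ is true.
\item[\(\mathrm{(ii)}\)] If $\min(p,q)\ge2$, then $\LG_{p,q}$ is false.
There is a harmonic quartic of signature $(p,q)$ whose gradient is a
homeomorphism of $\R^n$ and whose Hessian determinant vanishes on a
hyperplane.
\item[\(\mathrm{(iii)}\)] $\LG_n$ is true if and only if $n\le3$.
\item[\(\mathrm{(iv)}\)] For every $n\ge4$, the least degree of a
polynomial counterexample to $\LG_n$ is $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The case $n=2$ was noted in the introduction. For $n\ge3$, replace
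$u$ by $-u$ if necessary so that $q=1$. The function $\det\Hess u$ is
analytic and not identically zero, so $\Hess u$ is invertible on a dense
set. Having at least two negative eigenvalues is an open condition, so it
holds at no point. The Gleason--Wolff theorem now applies.

(ii) Theorem~\ref{thm:psi} below gives an example of signature $(2,2)$
and of the form $xy+v(x,\xi)$. Apply Lemma~\ref{lem:stab} $p-2$ times
with the plus sign and $q-2$ times with the minus sign.

(iii) $\LG_2$ is classical and $\LG_3$ is Lewy's theorem. For $n\ge4$ use
(ii) with signature $(2,n-2)$.

(iv) Combine (ii) with Lemma~\ref{lem:cubic}.
\end{proof}

\noindent The table records whether injectivity forces a nonvanishing
Jacobian.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
$n$ & $2$ & $3$ & $\ge4$\\
\hline
harmonic maps & yes & no & no\\
harmonic gradients & yes & yes & \textbf{no}\\
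\quad with $\min(p,q)=1$ & yes & yes & yes\\
\quad with $\min(p,q)\ge2$ & -- & -- & \textbf{no}\\
\end{tabular}

\smallskip
{\small The entries in bold are the ones proved here.}
\end{center}

\begin{remark}[What the fourth variable supplies]
Let $u$ be harmonic. Suppose that the kernel of $\Hess u(0)$ is the
$t$-axis and that $\sigma$ has a local minimum at $0$. Then $g(0)=0$ and
$\nabla u_{tt}(0)=\nabla\sigma(0)=0$. The matrices $M(0)$ and
$S=\Hess_\xi u_t(0)$ are therefore traceless, and \eqref{eq:sigma} gives
\[
\Delta\sigma(0)=-2\tr\bigl(M(0)^{-1}S^2\bigr).
\]
For $n=3$ these are symmetric $2\times2$ matrices, so $S^2$ is scalar and
$M(0)^{-1}$ is traceless. The right side vanishes, and the minimum must
be degenerate. For $n\ge4$ this cancellation is lost.
\end{remark}

\section{An explicit counterexample to
\texorpdfstring{$\LG_4$}{L4}}\label{sec:psi}

Take the harmonic polynomials
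\[
A=12tx,\qquad B=t^4-6t^2x^2+x^4,
\]
and put $\lambda=\frac1{12}$ in \eqref{eq:MY}. The descended potential is
$t^4+x^4+12\mu tx$. For all values of $x$ and $\mu$ it is strictly convex
in $t$, with second derivative vanishing at $t=0$. We turn $x$ into a
parameter by doubling it, and we cancel the Laplacian of the pivot term
$-6s^2$ by adding $6x^2$.

\begin{theorem}\label{thm:psi}
The quartic
\[
\Psi=sA+B-6s^2+6x^2+xy
=t^4+x^4-6(s-tx)^2+6x^2+xy\;\in\;\mathbb Z[t,s,x,y]
\]
is harmonic and has signature $(2,2)$. Its gradient is a homeomorphism of
$\R^4$, and
\[
\det\Hess\Psi=144\,t^2 .
\]
In particular $\LG_4$ is false.
\end{theorem}

\begin{proof}
\emph{Harmonicity.} Each of $sA$, $B$, $6x^2-6s^2$ and $xy$ is harmonic.

\emph{Hessian determinant.} Write $\Psi=xy+v$ and $\xi=(t,s)$. For fixed
$x$, the linear substitution $s'=s-tx$ has determinant one and turns $v$
into $t^4-6s'^2$ plus a constant. So $\Hess_\xi v$ is congruent to
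$\operatorname{diag}(12t^2,-12)$ and has determinant $-144t^2$.
Proposition~\ref{prop:double} gives the stated determinant and signature.

\emph{Bijectivity.} The equation $\nabla\Psi=(a,b,c,d)$ reads
\begin{equation}\label{eq:grad}
\begin{aligned}
4t^3+12x(s-tx)&=a, &\qquad -12(s-tx)&=b,\\
y+4x^3+12x+12t(s-tx)&=c, & x&=d .
\end{aligned}
\end{equation}
It has exactly one real solution, namely
\[
x=d,\qquad t=\sqrt[3]{\frac{a+bd}{4}},\qquad s=td-\frac b{12},\qquad
y=c+tb-4d^3-12d,
\]
and this solution depends continuously on $(a,b,c,d)$.
\end{proof}

The example contains Wood's. By \eqref{eq:wood} and \eqref{eq:grad},
\[
\bigl(\tfrac14\Psi_t,\;-\tfrac14\Psi_s,\;\Psi_y\bigr)=W(t,3s,x).
\]
Plain doubling of Wood's map would not have worked. The potential
$\langle y,W\rangle$, $y\in\R^3$, is harmonic on $\R^6$, but its gradient
$\bigl((DW)^Ty,\,W\bigr)$ collapses lines over each point where $DW$ is
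singular.

\section{Counterexamples with an isolated zero}\label{sec:isolated}

The zero set of $\det\Hess\Psi$ is a hyperplane. With two pivots in place
of one, it can be shrunk to a point. The coupling $t\Re z^{k+1}$ used
below is borrowed from the construction of singular solutions of the
special Lagrangian equation by Wang and Yuan \cite{WY2013}, which extends
that of Nadirashvili and Vl\u{a}du\c{t} \cite{NV2010}. Those papers
produce degenerate injective gradients for nonlinear equations in three
variables.

\begin{theorem}\label{thm:isolated}
Let $p,q\ge2$, $n=p+q$ and $k\ge1$. There is a harmonic polynomial $u$ on
$\R^n$ that, on a neighborhood of $0$, has signature $(p,q)$, has
injective gradient, and satisfies
\[
c\,|X|^{2k}\le|\det\Hess u(X)|\le C\,|X|^{2k}
\]
with constants $c,C>0$. The inverse of $\nabla u$ is not H\"older
continuous at $0$ with any exponent larger than $1/(2k+1)$.
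\end{theorem}

\begin{proof}
Write $X=(t,w,z)\in\R\times\R^{n-3}\times\C$, with $z=z_1+iz_2$, and put
$\xi=(w,z)$. Since $p-1\ge1$, there is a nondegenerate quadratic form
$Q(w)$ with $p-1$ positive and $q-2$ negative eigenvalues and with
$\Delta Q=2$. Put
\[
b(t,w)=\frac{t^{2k+2}}{(2k+2)(2k+1)}+\frac{t^2|w|^{2k}}2,\qquad
B=\sum_{j\ge0}\frac{(-1)^jz_1^{2j}}{(2j)!}\,\Delta^jb .
\]
The sum is finite and its Laplacian telescopes to zero. So $B$ is a
homogeneous harmonic polynomial of degree $2k+2$, and
$B_{tt}=t^{2k}+|w|^{2k}$ on $\{z=0\}$. The part of the unit sphere where
$B_{tt}\le0$ is thus a compact set on which $z\ne0$. Hence we can fix
$\varepsilon>0$ so small that the homogeneous polynomial
$|z|^{2k}+\varepsilon B_{tt}$ is positive away from the origin. Define
the harmonic polynomial
\[
u=Q(w)-\frac12|z|^2+\frac{t}{k+1}\Re z^{k+1}+\varepsilon B .
\]
In the notation \eqref{eq:sigma},
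\[
M=\bigl(\Hess Q\oplus(-I_2)\bigr)+O(|X|^k),\qquad
g=\bigl(0,\,\Re z^k,\,-\Im z^k\bigr)+O(|X|^{2k}),
\]
and $u_{tt}=\varepsilon B_{tt}$. Therefore
\begin{equation}\label{eq:sigmak}
\sigma=|z|^{2k}+\varepsilon B_{tt}+O(|X|^{3k}),
\end{equation}
which is comparable to $|X|^{2k}$ near $0$. The matrix $M(0)$ is
invertible, with $p-1$ positive and $q$ negative eigenvalues.
Proposition~\ref{prop:descent} now gives the signature, the injectivity
and the bounds. The last claim follows from
$\nabla u(t,0,0)=\bigl(\varepsilon t^{2k+1}/(2k+1),\,0,\,0\bigr)$.
\end{proof}

For $k=1$ the minimum of $\sigma$ is nondegenerate. It therefore survives
perturbation of the equation, and one parameter suffices to bring its
value back to zero.

\begin{theorem}\label{thm:quasilinear}
Let $n\ge4$, and let $(a^{ij})$ be a smooth function with values in the
positive definite symmetric matrices, defined near a point
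$(X_0,u_0,P_0)\in\R^n\times\R\times\R^n$. Then the equation
\begin{equation}\label{eq:quasi}
\sum_{i,j}a^{ij}(X,u,\nabla u)\,u_{ij}=0
\end{equation}
has a smooth solution on some ball whose gradient is injective and whose
Hessian determinant vanishes at exactly one point.
\end{theorem}

\begin{proof}
An affine change of $X$ preserves the form of the equation and the
conclusion. So assume $X_0=0$ and $a^{ij}(0,u_0,P_0)=\delta_{ij}$.

\emph{The model.} Let $h_0$ be the polynomial of
Theorem~\ref{thm:isolated} with $k=1$ and signature $(2,n-2)$, and put
$h_\tau=h_0+\frac\tau2(t^2-w_1^2)$. Each $h_\tau$ is harmonic. By
\eqref{eq:sigmak} and $g(0)=0$, there is a closed ball $K$ centered at
$0$ on which the quantities \eqref{eq:sigma} for $h_0$ satisfy
\begin{equation}\label{eq:open}
\det M\ne0,\qquad |M^{-1}g|<\tfrac12,\qquad \Hess\sigma>0,\qquad
\sigma(0)<\min_{\partial K}\sigma ,
\end{equation}
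and $\min_K\sigma=\sigma(0)=0$. The conditions \eqref{eq:open} are open
in $C^4(K)$.

\emph{Perturbation.} For $\rho>0$ the function
$u(X)=u_0+\langle P_0,X\rangle+\rho^2v(X/\rho)$ solves \eqref{eq:quasi}
on $\rho K$ if $v$ solves
\begin{equation}\label{eq:scaled}
\sum_{i,j}a^{ij}\bigl(\rho X,\;u_0+\rho\langle P_0,X\rangle+\rho^2v,\;
P_0+\rho\nabla v\bigr)\,v_{ij}=0
\end{equation}
on $K$. Fix $0<\alpha<1$. The left side of \eqref{eq:scaled}, paired with
$(v-h_\tau)|_{\partial K}$, is a $C^1$ map from a neighborhood of
$(\rho,\tau,v)=(0,0,h_0)$ in $\R^2\times C^{4,\alpha}(K)$ to
$C^{2,\alpha}(K)\times C^{4,\alpha}(\partial K)$. It vanishes at that
point. Its derivative in $v$ there is
$\phi\mapsto(\Delta\phi,\phi|_{\partial K})$, which is an isomorphism by
Schauder theory \cite[Theorems~6.14 and~6.19]{GT}. The implicit function
theorem gives $\delta>0$ and a continuous family
$v_{\rho,\tau}\in C^{4,\alpha}(K)$, for $|\rho|,|\tau|\le\delta$, of
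solutions of \eqref{eq:scaled} with boundary values $h_\tau$. They are
smooth inside $K$ by elliptic regularity, and $v_{0,\tau}=h_\tau$. After
decreasing $\delta$, all of them satisfy \eqref{eq:open}. So the function
$\sigma$ of $v_{\rho,\tau}$ attains its minimum over $K$ at a single
point, which is interior. Call the minimum value $m(\rho,\tau)$. It is
continuous, and $m(0,0)=0$.

\emph{Choice of $\tau$.} For the family $h_\tau$ we have
\[
\partial_\tau\sigma=1-\bigl((M^{-1}g)_{w_1}\bigr)^2\ge\tfrac34
\quad\text{on }K .
\]
Hence $m(0,-\delta)<0<m(0,\delta)$. The same inequalities hold for a
small $\rho>0$, so $m(\rho,\tau)=0$ for some $\tau$. For this solution
$\sigma$ vanishes at one interior point and is positive elsewhere. By
Proposition~\ref{prop:descent}, the corresponding $u$ has the required
properties on a small ball around the rescaled point.
\end{proof}

Theorem~\ref{thm:quasilinear} applies to the $p$-Laplace equation for
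every $1<p<\infty$, by taking $P_0\ne0$. So the local Lewy theorem of
\cite{LLM2026} has no analogue for $n\ge4$, and the same is true for
every smooth elliptic equation $\sum a^{ij}(\nabla u)u_{ij}=0$. For the
minimal surface equation we obtain, for each $n\ge4$, a minimal graph
over a ball in $\R^n$ whose Gauss map is injective and whose
Gauss--Kronecker curvature has a zero.

None of the counterexamples above is quasiconformal, since their Hessians
lose rank without vanishing. We do not decide whether $\LG_n$ holds for
$n\ge4$ under the extra hypothesis that $\nabla u$ is quasiconformal.

\section*{Acknowledgments}
\noindent
Schur descent, and the use of a vanishing minor to free one entry of the
Hessian, are due to Meng and Yang \cite{MY2026}. Doubling is taken from
\cite{Meng2006}. The debts to \cite{Wood1991} and to
\cite{NV2010,WY2013} are described in Sections~\ref{sec:psi}
and~\ref{sec:isolated}. Removing unwanted terms one at a time by adding
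variables, as in Appendix~\ref{app:bridge}, follows the pattern of the
Bass--Connell--Wright degree reduction \cite{BCW1982}.

\appendix
\section{The harmonic bridge for arbitrary polynomials}
\label{app:bridge}

Call polynomial maps $F,G\colon\R^n\to\R^n$ \emph{equivalent} if
$F=\beta\circ G\circ\alpha$ for polynomial automorphisms $\alpha,\beta$.
By \eqref{eq:grad}, $\nabla\Psi$ is equivalent to the product of the
gradient of $t^4$ and the identity of $\R^3$. Here we replace $t^4$ by an
arbitrary polynomial.

\begin{theorem}\label{thm:bridge}
For every polynomial $f(t)$ on $\R^m$ there are $N\ge0$ and a harmonic
polynomial $u(t,t')$ on $\R^m\times\R^{2N}$ such that $\nabla u$ is
equivalent to $\nabla f\times\id$ and
\[
\det\Hess u(t,t')=(-1)^N\det\Hess f(t).
\]
\end{theorem}

The proof uses two parameters $x=(x_1,x_2)$, which are doubled at the
end. In this appendix the \emph{degree} of a polynomial means its total
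degree in the variables other than $x$. We write $\nabla'$ and $\Hess'$
for the gradient and Hessian in those variables, and $\Delta$ for the
Laplacian in all variables. Two families of maps are \emph{equivalent
over $x$} if they are equivalent through automorphisms that, together
with their inverses, depend polynomially on $x$.

\begin{lemma}\label{lem:products}
Every polynomial in $x\in\R^2$ is the Laplacian of a polynomial. It is
also a finite sum of terms $\langle\nabla a,\nabla b\rangle$ with $a,b$
harmonic polynomials.
\end{lemma}

\begin{proof}
With $\omega=x_1+ix_2$ we have
$\Delta(\omega^{j+1}\bar\omega^{k+1})=4(j+1)(k+1)\omega^j\bar\omega^k$,
which gives the first claim. The real and imaginary parts of
$\omega^{j+1}\bar\omega^{k+1}$ are sums of products $ab$ of real harmonic
polynomials, and $\Delta(ab)=2\langle\nabla a,\nabla b\rangle$.
\end{proof}

\begin{lemma}[Removing one term]\label{lem:remove}
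Let $v(x,\xi)$ be a polynomial and $D\ge2$. Let $\ell_1,\dots,\ell_D$ be
linear forms in $\xi$, and let $a(x),b(x)$ be harmonic polynomials. There
is a polynomial $\tilde v(x,\xi,z,y)$, with $z,y\in\R^D$, such that:
\begin{enumerate}
\item[\(\mathrm{(i)}\)] $\Delta\tilde v=\Delta v-
\langle\nabla a,\nabla b\rangle\,\ell_1\cdots\ell_D+R$, where $R$ has
degree at most $D-2$;
\item[\(\mathrm{(ii)}\)] $\nabla'\tilde v$ is equivalent over $x$ to
$\nabla'v\times\id$, and $\det\Hess'\tilde v=(-1)^D\det\Hess'v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $Z=(Z_1,\dots,Z_D)$ by
\begin{equation}\label{eq:chain}
Z_1=z_1+a\ell_1,\qquad
Z_j=z_j+Z_{j-1}\ell_j\quad(1<j<D),\qquad
Z_D=z_D+b\ell_D .
\end{equation}
Double $Z$ and add a quadratic in it:
\[
G=\langle y,Z\rangle-\tfrac12Z_{D-1}Z_D,\qquad \tilde v=v+G .
\]

(i) For $j<D$ the polynomial $Z_j$ has degree at most $j$, and it equals
$a\ell_1\cdots\ell_j$ plus a polynomial independent of $x$. The
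polynomial $Z_D$ has degree $1$. Every $Z_j$ is harmonic in $x$, so
\[
\Delta_xG=-\langle\nabla_xZ_{D-1},\nabla_xZ_D\rangle
=-\langle\nabla a,\nabla b\rangle\,\ell_1\cdots\ell_D .
\]
Since $G$ has degree at most $D$, its Laplacian $R$ in the variables
$(\xi,z,y)$ has degree at most $D-2$.

(ii) By \eqref{eq:chain}, for fixed $(x,\xi)$ the map $z\mapsto Z$ is a
polynomial automorphism whose Jacobian matrix $J=\partial Z/\partial z$ is
unipotent. Its inverse has the form $z=Z-\Lambda(x,Z)\,\xi$, where
$\Lambda$ is a polynomial matrix that does not involve $\xi$.
Differentiating in $\xi$ with $Z$ held fixed gives
$\partial Z/\partial\xi=J\Lambda$. Put
\[
\eta=y-\tfrac12\nabla_Z(Z_{D-1}Z_D),\qquad \zeta=J^T\eta .
\]
Then $\nabla_yG=Z$, $\nabla_zG=\zeta$ and
$\nabla_\xi G=(J\Lambda)^T\eta=\Lambda^T\zeta$. Hence
\[
\nabla'\tilde v=\bigl(\nabla'v(x,\xi)+\Lambda(x,Z)^T\zeta,\;\zeta,\;Z\bigr)
=\beta\circ(\nabla'v\times\id)\circ\alpha,
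\]
where
\[
\alpha(\xi,z,y)=(\xi,\zeta,Z),\qquad
\beta(P,\zeta,Z)=\bigl(P+\Lambda(x,Z)^T\zeta,\;\zeta,\;Z\bigr).
\]
Both maps have inverses that are polynomial in all variables, including
$x$. For $\beta$ this is clear. For $\alpha$, recover $z$ from $Z$, and
then $y$ from $\zeta$, using that $J^{-1}$ is polynomial. Their Jacobian
determinants are $(-1)^D$ for $\alpha$ and $1$ for $\beta$, and $\alpha$
preserves $\xi$. The chain rule gives the formula for
$\det\Hess'\tilde v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Start with $v(x,t)=f(t)$. At each stage let $\xi$ denote all the current
variables other than $x$. Suppose $\Delta v$ has degree $D\ge2$. By
Lemma~\ref{lem:products}, its part of degree $D$ is a finite sum of terms
$\langle\nabla a,\nabla b\rangle\,\ell_1\cdots\ell_D$.
Lemma~\ref{lem:remove} removes these one at a time, and it creates only
terms of degree at most $D-2$. So finitely many steps lower the degree of
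$\Delta v$, and after finitely many more we reach
\[
\Delta v=c_0(x)+\sum_ic_i(x)\,\xi_i .
\]
Choose polynomials $\gamma_i(x)$ with $\Delta\gamma_i=c_i$, and subtract
$\gamma_0+\sum_i\gamma_i\xi_i$ from $v$. This only translates $\nabla'v$
by a vector depending polynomially on $x$.

Now $v$ is harmonic and $\nabla'v$ is equivalent over $x$ to
$\nabla f\times\id$. If $2N_0$ variables were added by
Lemma~\ref{lem:remove}, then $\det\Hess'v=(-1)^{N_0}\det\Hess f(t)$. Take
a new variable $y\in\R^2$, and put $u=\langle x,y\rangle+v$ and
$N=N_0+2$. Then $u$ is harmonic, and Proposition~\ref{prop:double} gives
its Hessian determinant. By the factorization \eqref{eq:factor},
$\nabla u$ is equivalent to $\nabla f\times\id$.
\end{proof}

For example, $f=|t|^4$ yields a harmonic gradient homeomorphism whose
differential has an $m$-dimensional kernel at some points. The theorem
also determines which Jacobians can occur. The Jacobian of a smooth
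homeomorphism of $\R^n$ cannot change sign, by degree theory, and cannot
vanish identically, by Sard's theorem. For polynomial harmonic gradients,
once extra variables are allowed, there is no further restriction.

\begin{corollary}\label{cor:any}
Let $P$ be a nonzero polynomial on $\R^m$ with $P\ge0$. There are
$n\ge m$ and a harmonic polynomial $u$ on $\R^n$ such that $\nabla u$ is
a homeomorphism of $\R^n$ and $\det\Hess u(X)=\pm P(X_1,\dots,X_m)$.
\end{corollary}

\begin{proof}
Rotations preserve harmonicity and Hessian determinants. So we may choose
orthonormal coordinates $(x,t)\in\R^{m-1}\times\R$ in which the top
homogeneous part of $P$ is nonzero at $(0,1)$. Then $P(x,\cdot)$ is a
nonzero nonnegative polynomial for every $x$. Choose a polynomial $\phi$
with $\phi_{tt}=P$. Each $\phi_t(x,\cdot)$ is a nonconstant nondecreasing
polynomial, hence a bijection of $\R$. By
Proposition~\ref{prop:double}, $f=\langle x,y\rangle+\phi(x,t)$ has
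bijective gradient and Hessian determinant $(-1)^{m-1}P$. Apply
Theorem~\ref{thm:bridge} to $f$.
\end{proof}

\section{Direct verification of the quartic}

The refutation of $\LG_4$ can be checked without either bridge. In
expanded form
\[
\Psi=t^4-6t^2x^2+x^4+12stx-6s^2+6x^2+xy,
\]
and in the order $(t,s,x,y)$ its Hessian is
\[
\Hess\Psi=
\begin{pmatrix}
12t^2-12x^2 & 12x & 12s-24tx & 0\\
12x & -12 & 12t & 0\\
12s-24tx & 12t & 12x^2-12t^2+12 & 1\\
0&0&1&0
\end{pmatrix}.
\]
The diagonal entries sum to zero. Expansion along the last row and then
the last column gives
\[
\det\Hess\Psi=-\bigl(-12(12t^2-12x^2)-144x^2\bigr)=144\,t^2 .
\]
The continuous inverse of $\nabla\Psi$ is written out after
\eqref{eq:grad}.

\end{document}
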